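\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}

\title[Generic absence of Killing tensors: a short proof]{A short proof that a generic geodesic flow has only trivial integrals polynomial in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruglikov and Matveev proved that a generic metric of any signature has, even locally, only trivial integrals polynomial in momenta. We give a simpler proof. Among the metrics close to a given one we pick one with the fewest local integrals. A nontrivial integral of this metric would have to survive the bending of a geodesic, which a single Poisson bracket rules out. The resulting perturbation is conformal, and the absence of integrals is stable in the $C^1$-topology.
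\end{abstract}

\maketitle

\section{Introduction: definitions, results and earlier work.}

Let $D\subset\R^n$, $n\ge2$, be an open disc. By a \emph{metric} we mean a pseudo-Riemannian metric $g$ of any signature and of class at least $C^2$. Its geodesic flow is generated on $T^*D=D\times\R^n$ by the Hamiltonian $H=\frac12g^{ij}(x)p_ip_j$. Along the trajectories, a $C^1$-function $F$ changes at the rate
$$
\{F,H\}=\partial_xF\cdot\partial_pH-\partial_pF\cdot\partial_xH .
$$

An \emph{integral} is a function $F$ on $T^*D$ that is constant on every trajectory. It has \emph{degree $d$} if, for each $x$, the function $F_x=F(x,\cdot)$ belongs to the space $S^d$ of homogeneous polynomials of degree $d$ in $p$. Such integrals are also known as \emph{Killing tensors}. No regularity in $x$ is assumed, not even continuity. The \emph{trivial} integrals of degree $d$ are the constant multiples of $H^{d/2}$ if $d$ is even, and the zero function if $d$ is odd.

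\begin{theorem}\label{main}
Let $g$ be a metric of class $C^k$, $k\ge2$, on $D$, and let $d\ge1$ and $\varepsilon>0$. There are a metric $\tilde g$, $\varepsilon$-close to $g$ in the $C^k$-topology, and a number $\varepsilon'>0$ such that every $C^2$-metric that is $\varepsilon'$-close to $\tilde g$ in the $C^1$-topology has only trivial integrals of degree $d$.

Moreover, $\tilde g$ can be chosen conformal to $g$ and equal to $g$ outside any prescribed ball in $D$.
\end{theorem}

With $C^2$-closeness in place of $C^1$-closeness, and without the last sentence, this is the main theorem of Kruglikov and Matveev \cite[Theorem 1]{KM}. Closeness may be measured uniformly on $D$ or in the compact-open sense, and $k=\infty$ is allowed; the proof is the same in all cases. We also recover the corollaries stated in \cite{KM}.

\begin{cor}\label{smooth}
For a metric of class $C^k$, $k\ge2$, every integral of degree $d$ is of class $C^{k-1}$.
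\end{cor}

\begin{cor}\label{generic}
For all metrics in a countable intersection of open dense subsets of the space of $C^k$-metrics on $D$, $k\ge2$, every integral that is polynomial or real-analytic in momenta is a function of $H$.
\end{cor}

Generic absence of symmetries, which is the case $d=1$, was established by Ebin \cite{Ebin} for closed Riemannian manifolds, and locally by Beig, Chru\'sciel and Schoen \cite{BCS}. For analytic metrics on surfaces see Ten \cite{Ten}. The only earlier proof for all $n$ and $d$ known to us is that of \cite{KM}. It places several groups of points in general position and joins them by a network of geodesics, so that an integral yields a solution of a finite linear system. The metric is then perturbed along each geodesic separately, so as to prescribe its velocities at both ends. Finally, the generic rank of the system is found by an algebraic specialization, in which the system expresses invariance under suitable orthogonal transformations.

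We keep one idea of \cite{KM}: an integral can be interpolated from its restrictions to finitely many fibres. The network, the control of end velocities and the rank computation are replaced by the following observation. Choose a nearby metric and a ball for which the space of integrals has the least possible dimension. Then no perturbation outside the ball can destroy any of these integrals. But a small lens placed outside the ball deflects a geodesic, and this changes the value of a nontrivial integral, just as a lens in the Euclidean plane changes the momentum of a ray.

The other ingredients have familiar models. Proving genericity by lowering the dimension of a kernel is a common scheme, see for instance \cite{CL}. The effect of the lens is computed by the first-order formula of the Poincar\'e--Melnikov method \cite{Mel}. Stability follows by normalizing and passing to a limit, as is done for Killing vectors in \cite[Proposition 4.2]{BCS}. None of the results of these papers is used below. Beyond calculus and linear algebra, we need only the basic theory of ordinary differential equations and Brouwer's fixed point theorem.

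Interpolation and Corollary \ref{smooth} are treated in \S\ref{s:int}. The metric $\tilde g$ is constructed in \S\ref{s:dense}, the number $\varepsilon'$ is found in \S\ref{s:open}, and Corollary \ref{generic} is deduced in \S\ref{s:cor}. In \S\ref{s:concl} we comment on the scope of the argument.

\section{Proof of Theorem \ref{main} and of the corollaries.}

Fix $d$ and put $N=\dim S^d$. For a metric $h$ and an open set $U\subset D$, let $\K(h,U)$ be the vector space of integrals of degree $d$ of $h|_U$. The Hamiltonian of $h$ is denoted by $H$, and ``over $U$'' means ``on $T^*U$''.

We use two standard facts about differential equations \cite[Chapters II and V]{Har}. The flow of a $C^k$-metric is of class $C^{k-1}$. If $h_j\to h$ in $C^1$ on compact sets, then the flows of the $h_j$ converge to the flow of $h$, uniformly on compact subsets of its domain.

\subsection{Interpolation of integrals and proof of Corollary \ref{smooth}.}\label{s:int}

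Let $h$ be a $C^k$-metric on a connected open set $U$, and let $\exp_x\xi$ be the position at time $1$ of the trajectory starting at $(x,\xi)$. Apply the inverse function theorem to $(x,\xi)\mapsto(x,\exp_x\xi)$ at $\xi=0$. It shows that each point has an open neighbourhood $V\subset U$, which we call \emph{normal}, with the following property. Any $x,a\in V$ are joined by a trajectory over $U$ going from $(x,p(x,a))$ to $(a,q(x,a))$, where $p$ and $q$ are of class $C^{k-1}$, and $p(x,\cdot)$ maps $V$ onto an open set with inverse $\exp_x$.

\begin{lemma}\label{interp}
Let $V$ be normal, let $x_0\in V$, and let $O\subset V$ be open and nonempty. There are points $a_1,\dots,a_N\in O$, a closed ball $C\subset V$ centred at $x_0$, and linear maps $L_x:(S^d)^N\to S^d$ of class $C^{k-1}$ in $x\in C$, such that
\begin{equation}\label{L}
F_x=L_x(F_{a_1},\dots,F_{a_N})\qquad\text{for all }F\in\K(h,U),\ x\in C .
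\end{equation}
If metrics $h_j$ converge to $h$ in $C^1$ on compact sets, then for large $j$ formula \eqref{L} holds for $\K(h_j,U)$, with the same points $a_i$ and with maps $L^j_x$ converging to $L_x$ uniformly on $C$.
\end{lemma}

\begin{proof}
No nonzero polynomial vanishes on the open set $p(x_0,O)$. Hence we can choose $a_i\in O$ so that the evaluations at the covectors $p(x_0,a_i)$ form a basis of $(S^d)^*$. The same is then true with $x_0$ replaced by any $x$ in a small ball $C$. An integral satisfies
\begin{equation}\label{system}
F_x\bigl(p(x,a_i)\bigr)=F_{a_i}\bigl(q(x,a_i)\bigr),\qquad i=1,\dots,N,
\end{equation}
and solving for $F_x$ by Cramer's rule gives \eqref{L}.

Now fix $a=a_i$ and a small $\eta>0$, and let $\exp^j$ refer to $h_j$. Since $p(x,\exp_x\xi)=\xi$, for large $j$ and all $x\in C$ the map
$$
\xi\mapsto p(x,a)+\xi-p(x,\exp^j_x\xi)
$$
sends the closed $\eta$-ball around $p(x,a)$ into itself. By Brouwer's theorem it has a fixed point $\xi$, and then $\exp^j_x\xi=a$. So $x$ is joined to $a$ by a trajectory of $h_j$ whose end momenta tend to $p(x,a)$ and $q(x,a)$, uniformly on $C$. Use these momenta in \eqref{system}.
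\end{proof}

\begin{lemma}\label{basic}
\textup{(a)} Every $F\in\K(h,U)$ is of class $C^{k-1}$.

\textup{(b)} If $F\in\K(h,U)$ vanishes over a nonempty open set, then $F=0$.

\textup{(c)} $\dim\K(h,U)\le N^2$.
\end{lemma}

\begin{proof}
Part (a), which is Corollary \ref{smooth}, is immediate from \eqref{L}. For (b), let $W$ be the interior of $\{x:F_x=0\}$. If a normal set $V$ meets $W$, then Lemma \ref{interp} with $O=V\cap W$ gives $V\subset W$. So $W$ is open and closed, and $W=U$. By \eqref{L} and (b), the map $F\mapsto(F_{a_1},\dots,F_{a_N})$ is injective, which gives (c).
\end{proof}

\subsection{Construction of the metric $\tilde g$.}\label{s:dense}

The next lemma supplies the geodesic to be bent.

\begin{lemma}\label{transv}
Let $U$ be connected and let $F\in\K(h,U)$ be nontrivial. Over every nonempty open set $O\subset U$ there is a point at which $H\ne0$ and the vectors $\partial_pF$, $\partial_pH$ are linearly independent.
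\end{lemma}

\begin{proof}
Suppose not, and take open balls $O'\subset O$ and $P\subset\R^n$ with $H\ne0$ on $O'\times P$. There $\partial_pF=\mu\,\partial_pH$, and Euler's identity gives $\mu=d\cdot F/(2H)$. This says that $f=F|H|^{-d/2}$ does not depend on $p\in P$. Therefore $0=\{f,H\}=\partial_xf\cdot\partial_pH$. As $\partial_pH$ runs through an open set when $p$ runs through $P$, the function $f$ is a constant $c$.

If $d$ is even, we get $F_x=\pm cH_x^{d/2}$ for $x\in O'$. If $d$ is odd, the polynomial identity $F_x^2=\pm c^2H_x^d$ forces $c=0$, because a nondegenerate quadratic form in $n\ge2$ variables has no repeated factor. In both cases $F$ is trivial over $O'$, hence over $U$ by Lemma \ref{basic}(b).
\end{proof}

Let $U_1\subset D$ be the prescribed open ball, and let $U_r$, $0<r<1$, be the concentric ball with $r$ times its radius. Let $\G$ be the set of metrics $\lambda g$ at $C^k$-distance less than $\varepsilon$ from $g$, where $\lambda>0$ is a $C^k$-function equal to $1$ outside a compact subset of $U_1$. Choose
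$$
h\in\G\ \text{ and }\ r\in(0,1)\quad\text{such that}\quad\dim\K(h,U_r)\ \text{ is minimal},
$$
and fix $\rho\in(r,1)$. If $h'\in\G$ coincides with $h$ on $U_r$, then
\begin{equation}\label{onto}
\text{the restriction map }\ \K(h',U_\rho)\to\K(h,U_r)\ \text{ is onto.}
\end{equation}
Indeed, it is injective by Lemma \ref{basic}(b), the dimensions are finite, and by minimality the first is not less than the second.

We claim that every $F\in\K(h,U_\rho)$ is trivial. Suppose that $F$ is not. By Lemma \ref{transv}, there is a trajectory $\Gamma:[-\delta,\delta]\to T^*D$ with $H\ne0$, lying over a geodesic $\gamma$ in the shell $U_\rho\setminus\overline{U_r}$, such that $Y(s)=\partial_pF(\Gamma(s))$ is not proportional to $\dot\gamma(s)$ at $s=0$. Straightening the $C^k$-curve $\gamma$, we find a $C^k$-function $\ell$ near $\gamma(0)$ that vanishes on $\gamma$ and increases in the direction $Y(0)$. After decreasing $\delta$, the curve $\gamma$ is injective, lies in the domain of $\ell$, and satisfies
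$$
\partial_x\ell(\gamma(s))\cdot Y(s)>0\qquad\text{for }|s|\le\delta .
$$
Take a closed ball $B$ centred at $\gamma(0)$ that lies in the shell and in the domain of $\ell$, and that misses $\gamma(\pm\delta)$. Let $\chi\ge0$ be a smooth function supported in $B$ with $\chi(\gamma(0))>0$. Put
$$
\varphi=\chi\ell,\qquad h_t=\frac{h}{1+t\varphi},\qquad H_t=(1+t\varphi)H .
$$

For small $t$ the metric $h_t$ belongs to $\G$ and equals $h$ outside $B$. By \eqref{onto}, some $F^t\in\K(h_t,U_\rho)$ coincides with $F$ over $U_r$. Since $n\ge2$, the set $U_\rho\setminus B$ is connected, so Lemma \ref{basic}(b) shows that $F^t=F$ over $U_\rho\setminus B$.

Let $\Gamma_t$ be the trajectory of $H_t$ with $\Gamma_t(-\delta)=\Gamma(-\delta)$. It tends to $\Gamma$ as $t\to0$, so for small $t$ it stays over $U_\rho$ and has both ends over $U_\rho\setminus B$. As $F^t$ is constant on $\Gamma_t$, the function $F$ takes the same value at the two ends. Using $\{F,H\}=0$, we obtain
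$$
0=\int_{-\delta}^{\delta}\{F,H_t\}(\Gamma_t(s))\,ds
=-t\int_{-\delta}^{\delta}\bigl(H\,\partial_x\varphi\cdot\partial_pF\bigr)(\Gamma_t(s))\,ds .
$$
Divide by $t$ and let $t\to0$. Along $\Gamma$ the energy $H$ is a nonzero constant, and $\partial_x\varphi=\chi\,\partial_x\ell$ because $\ell$ vanishes on $\gamma$. Hence
$$
0=\int_{-\delta}^{\delta}\chi(\gamma(s))\,\partial_x\ell(\gamma(s))\cdot Y(s)\,ds>0 ,
$$
which is absurd. This proves the claim. By Lemma \ref{basic}(b), all elements of $\K(h,D)$ are trivial as well, and we set $\tilde g=h$.

\subsection{Stability under $C^1$-small perturbations.}\label{s:open}

Let $h$ be any metric for which $\K(h,D)$ consists of trivial integrals. Suppose that there are metrics $h_j\to h$, converging in $C^1$ on compact sets, with nontrivial $F^j\in\K(h_j,D)$. Fix $\zeta\in T^*D$ with $H(\zeta)\ne0$. If $d$ is even, we subtract a trivial integral from $F^j$ to arrange $F^j(\zeta)=0$ for large $j$.

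Take $a_1,\dots,a_N$ and $C$ from Lemma \ref{interp}, for any choice of $V$, $x_0$ and $O$. For large $j$ the tuple $(F^j_{a_1},\dots,F^j_{a_N})$ is nonzero, since otherwise $F^j$ would vanish over $C$, and hence everywhere. After rescaling the $F^j$ and passing to a subsequence, these tuples converge to a nonzero limit.

Let $W$ be the open set of points near which the maps $x\mapsto F^j_x$ converge uniformly. By Lemma \ref{interp} it contains $x_0$. By the same lemma with $O=V\cap W$, it contains every normal set $V$ that it meets. Thus $W=D$. Since the trajectories converge too, the limit $F$ belongs to $\K(h,D)$. It is nonzero, and for even $d$ it vanishes at $\zeta$, so it is nontrivial. This is a contradiction.

Applied to $h=\tilde g$, this gives the required $\varepsilon'$ and completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{generic}.}\label{s:cor}

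For each $d\ge1$, the metrics with only trivial integrals of degree $d$ form a set that is dense by \S\ref{s:dense} and open by \S\ref{s:open}. Take a metric in all of these sets, and an integral $F$ that is analytic on each fibre. We argue in the classical way, cf.\ \cite{Wh}. For every $\tau\in\R$ the function $F(x,\tau p)$ is an integral, so its Taylor coefficients at $\tau=0$ are integrals of degrees $0,1,2,\dots$. The first is constant and the others are trivial. Hence the analytic function $\tau\mapsto F(x,\tau p)$ is determined by the number $H(x,p)$, and so is its value at $\tau=1$. \qed

\section{Conclusion: local integrals and the scope of the argument.}\label{s:concl}

The perturbation of \S\ref{s:dense} is supported in an arbitrary ball, so it can be made in a chart of any manifold. Running through a countable base of balls, one sees that a generic metric has only trivial polynomial integrals on every connected open subset. Since the perturbation is conformal, the same holds for a generic metric within each conformal class.

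We have not revisited the version for finite jets \cite[Theorem 2]{KM}, which is deduced there from the theorem proved here and the prolongation of the Killing equation. Also, \eqref{onto} uses that the integrals of a given degree form a vector space. Our proof therefore does not apply as it stands to integrals rational in momenta, which are discussed in \cite[\S4]{KM} and \cite{Kr}.

\end{document}
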